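\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bg}{big}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Graphs with no long claws: An analog of the Gy\'{a}rf\'{a}s' path argument that decomposes the whole graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The long claw $S_{t,t,t}$ consists of three paths of length $t$ with a common endpoint. Bourneuf et al.~[MFCS 2025] showed that deleting the neighborhoods of at most $3t+11$ suitable vertices from a weighted $S_{t,t,t}$-free graph leaves a graph with an extended strip decomposition whose particles have at most half of the total weight.

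We prove that the deletion and the decomposition are never both needed. Either the neighborhoods of $3t+\Oh(1)$ vertices already split the graph into components of at most half of the weight, or the \emph{whole} graph has such a decomposition. The same holds for $S_{a,b,c}$-free graphs with $a+b+c+\Oh(1)$ vertices. The proof gives a polynomial-time algorithm, and the leading term is optimal.
\end{abstract}

\section{Introduction}

In \textsc{Maximum Weight Independent Set} (\textsc{MWIS}) we look for a heaviest set of pairwise nonadjacent vertices of a weighted graph. Alekseev~\cite{Alekseev} showed that excluding a fixed induced subgraph leaves the problem NP-hard, except possibly when all components of that subgraph are paths or subdivided claws. This makes the structure of $P_t$-free and $S_{t,t,t}$-free graphs central to the problem.

For $P_t$-free graphs, the basic tool is the following form of the Gy\'{a}rf\'{a}s' path argument.

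\begin{theorem}[\cite{Gyarfas,Bacso}]\label{thm:gyarfas}
In a graph $G$ with nonnegative vertex weights one can find, in polynomial time, an induced path $Q$ such that no component of $G-N[Q]$ has more than half of the total weight.
\end{theorem}

Thus $P_t$-free graphs have balanced separators dominated by fewer than $t$ vertices. Line graphs of large cliques show that $S_{t,t,t}$-free graphs need not. They are handled with the \emph{extended strip decompositions} of Chudnovsky and Seymour~\cite{CS}. Such a decomposition describes a graph as a generalized line graph, and it reduces \textsc{MWIS} to induced subgraphs called \emph{particles}~\cite{CPPT}. Majewski et al.~\cite{Majewski} obtained a decomposition with small particles after deleting $\Oh(t\log n)$ neighborhoods. Bourneuf, Masa\v{r}\'{\i}kov\'{a}, Nadara, and Pilipczuk removed the dependence on $n$; see~\cite{CCLMS} for a related independent result and~\cite{CR} for a recent application.

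\begin{theorem}[\cite{BMNP}]\label{thm:bmnp}
Given a graph $G$ with nonnegative vertex weights and $t\geq1$, one can in polynomial time find either an induced $S_{t,t,t}$, or a set $X$ of at most $3t+11$ vertices and a rigid extended strip decomposition of $G-N[X]$ in which no particle has more than half of the total weight.
\end{theorem}

This decomposition says nothing about the deleted set $N[X]$. For their quasipolynomial-time algorithm, Gartland, Lokshtanov, Masa\v{r}\'{\i}k, Pilipczuk, Pilipczuk, and Rz\k{a}\.{z}ewski needed a decomposition of $G$ itself.

\begin{theorem}[\cite{GLMPPR}]\label{thm:glmppr}
For every fixed $t$ there are a constant $c_t$ and a polynomial-time algorithm that, given a weighted $n$-vertex graph $G$, finds an induced $S_{t,t,t}$, or a set $X$ of at most $c_t\log n$ vertices such that no component of $G-N[X]$ has more than $0.99$ of the total weight, or a rigid extended strip decomposition of $G$ in which no particle has more than half of the total weight.
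\end{theorem}

Using Theorem~\ref{thm:bmnp} in the proof of Theorem~\ref{thm:glmppr} removes the factor $\log n$. The constant $c_t$ remains; it comes from the wall theorem of the theory of graph minors.

\textbf{Our Contribution} We show that the stronger type of conclusion holds with the balance of Theorem~\ref{thm:bmnp} and, up to an additive constant, with the same number of neighborhoods. We also allow the three legs to have different lengths.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
There is an absolute constant $C$ such that, given a graph $G=(V,E)$ with weights $\wei\colon V\to\mathbb{Z}_{\geq0}$ and integers $t_1,t_2,t_3\geq1$, one can in polynomial time output one of the following:
\begin{itemize}
\item an induced copy of $S_{t_1,t_2,t_3}$ in $G$;
\item a set $X$ of at most $t_1+t_2+t_3+C$ vertices such that every component of $G-N[X]$ has weight at most $\wei(V)/2$;
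\item a rigid extended strip decomposition of $G$ in which every particle has weight at most $\wei(V)/2$.
\end{itemize}
\end{restatable}

The exponent of the running time does not depend on $t_1,t_2,t_3$. The leading term cannot be lowered, even if deletion and decomposition may be combined.

\begin{theorem}\label{thm:lower}
Let $\delta>0$ and let $t_1+t_2+t_3$ be sufficiently large. There is a weighted $S_{t_1,t_2,t_3}$-free graph $G$ such that, whenever $|X|\leq(1-\delta)(t_1+t_2+t_3)$, every rigid extended strip decomposition of $G-N[X]$ has a particle with more than half of the weight of $G$.
\end{theorem}

Our proof starts from the three subpaths of a Gy\'{a}rf\'{a}s' path used in~\cite{BMNP}. From~\cite{GLMPPR} we take the plan of returning the deleted vertices one at a time, the orientation of the host graph towards the weight, and the use of artificial terminals. We use no walls. Instead, we show that a vertex that cannot be returned yields an obstruction which survives the construction of three long paths elsewhere. The main work is to construct these paths without paying for another $3t$ neighborhoods.

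We remark that we have not optimized $C$, and our proof gives a value much larger than $11$. We also do not determine the lower-order term between Theorems~\ref{thm:main} and~\ref{thm:lower}.

\section{Preliminaries}

\paragraph*{Notation.}
Graphs are finite and simple, and vertex sets are identified with the subgraphs they induce. In particular, $|P|$ is the number of vertices of a path $P$. We write $A+v$ for $A\cup\{v\}$ and $A-B$ for set difference. Open and closed neighborhoods, $N(\cdot)$ and $N[\cdot]$, are taken in the input graph $G$. Two sets \emph{touch} if they intersect or are joined by an edge, and are \emph{anticomplete} otherwise. The tree $S_{a,b,c}$ consists of three paths with $a$, $b$, and $c$ edges and a common endpoint.

\paragraph*{Extended strip decompositions.}
\begin{definition}[\cite{CS}]
An \emph{extended strip decomposition} $(H,\eta)$ of a graph $F$ consists of a \emph{host} graph $H$, a partition of $V(F)$ into possibly empty sets $\eta(o)$ indexed by the vertices, edges, and triangles $o$ of $H$, and two \emph{interfaces} $\eta(xy,x),\eta(xy,y)\subseteq\eta(xy)$ for every edge $xy$. For distinct edges $xy$ and $xz$, the set $\eta(xy,x)$ is complete to $\eta(xz,x)$. Every other edge between different parts joins $\eta(x)$ to some $\eta(xy,x)$, or joins $\eta(xyz)$ to $\eta(xy,x)\cap\eta(xy,y)$ for an edge $xy$ of the triangle $xyz$.
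\end{definition}

The decomposition is \emph{rigid} if all interfaces are nonempty and $\eta(x)\neq\emptyset$ for all isolated $x$. Its \emph{particles} are the sets $\eta(x)$ and $\eta(xyz)$, and the sets
\begin{gather*}
A^\perp_{xy}=\eta(xy)-(\eta(xy,x)\cup\eta(xy,y)),\qquad A^x_{xy}=\eta(x)\cup(\eta(xy)-\eta(xy,y)),\\
A^{xy}_{xy}=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\textstyle\bigcup_z\eta(xyz).
\end{gather*}
A vertex $v$ is \emph{peripheral} if $\eta(xy,x)=\{v\}$ for some $x$ of degree one.

\begin{theorem}[{\cite[Section 6]{CS}, in the form stated in~\cite{BMNP}}]\label{thm:tree}
Given three vertices of a graph, one can in polynomial time find either an induced tree containing them, or a rigid extended strip decomposition in which they are peripheral and whose host has exactly three vertices of degree one.
\end{theorem}

\begin{lemma}[{\cite[Lemma 8]{BMNP}}]\label{lem:rigid}
Given an extended strip decomposition of a weighted graph $G$ in which no particle has more than half of the weight, one can in polynomial time find either a rigid one with the same property, or a set $X$ with $|X|\leq2$ such that no component of $G-N[X]$ has more than half of the weight.
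\end{lemma}

We call the sets $\eta(xy)$ \emph{strips}, and the sets $\eta(x)$, $\eta(xyz)$, $A^\perp_{xy}$ \emph{atoms}. The \emph{corners} of $o$ are its one, two, or three host vertices. The \emph{potato} $\Pi(x)$ is the union of the interfaces at $x$, and $\Pi(Y)=\bigcup_{x\in Y}\Pi(x)$. An induced path meets at most two interfaces at $x$, since it has no triangle. The \emph{trace} of a set $D$ is
\[\tau(D)=\{x\in V(H): D\cap\Pi(x)\neq\emptyset\}.\]
A connected set with empty trace lies in an atom.

A \emph{rung} of $xy$ is an induced path in $\eta(xy)$, possibly a single vertex, that meets $\eta(xy,x)$ exactly in its first vertex and $\eta(xy,y)$ exactly in its last. By $H_D$ we denote the spanning subgraph of $H$ formed by the edges with a rung in $D$. Choosing a rung for each edge of a nontrivial host path $P$ gives an induced path $\widehat P$ with trace $V(P)$, which we call a \emph{rung path}.

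\section{The result}

For convenience we repeat the statement.
\maintheorem*

\subsection{Overview of the Proof}

Suppose that the first two outcomes do not exist, and for simplicity let $t_1=t_2=t_3=t$. We first find three anticomplete paths on $t$ vertices, the \emph{tails}, that can be continued far into the graph independently of each other. By Theorem~\ref{thm:tree}, deleting the neighborhoods of any such three tails leaves a graph with a decomposition.

We then return the deleted vertices one at a time, tail by tail. If a vertex cannot be returned, we obtain an obstruction that can be rerouted as long as a bounded set of host vertices stays well connected to the rest of the host (Lemma~\ref{lem:insert}). We grow new tails while keeping this set well connected. The obstruction then survives the deletion of their neighborhoods, which is a contradiction.

Growing $\ell$ vertices of a path inside a decomposition uses up only about $\ell/2$ neighborhoods (Lemma~\ref{lem:grow}). So once the first tail has been returned, there is enough room for the others. For the first tail we have only a constant number of neighborhoods to spare, and we must reuse the part of it that has not been returned yet. To keep that part reachable we temporarily give up the neighborhood of one more path, say on $\lambda$ vertices. We choose the tails to minimize $\lambda$. This lets us grow $\lambda$ vertices at constant cost, which makes up for the loss.

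\subsection{Traces and rich paths}

The first lemma is close to observations in~\cite{CPPT,BMNP}.

\begin{lemma}\label{lem:trace}
In any extended strip decomposition, let $D,D'$ be connected sets with nonempty traces.
\begin{enumerate}[(a)]
\item If $D$ touches $\eta(o)$, then $\tau(D)$ contains a corner of $o$, and two corners if $o$ is a triangle. Hence $\eta(o)$ touches at most two connected sets with pairwise disjoint nonempty traces, and at most one unless $o$ is an edge.
\item The set $\tau(D)$ is connected in $H_D$.
\item Let $D,D'$ be anticomplete. If $|\tau(D)|\geq2$ and $|\tau(D')|\geq3$, or if each of them contains a peripheral vertex, then their traces are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) As $D$ lies in no atom, it contains a neighbor of each atom that it touches. This settles vertices and triangles. If $D$ touches $\eta(xy)$ and misses $\Pi(x)\cup\Pi(y)$, then it meets $A^\perp_{xy}$, $\eta(x)$, $\eta(y)$, or some $\eta(xyz)$. But all neighbors of these atoms lie in $\Pi(x)\cup\Pi(y)$.

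(b) A vertex in two potatoes is a rung. An induced path that meets potatoes exactly in its ends either has both ends in a common potato or is a rung.

(c) Let $x$ be in both traces. Then $(D\cup D')\cap\Pi(x)$ lies in a single interface $\eta(xy,x)$. If one of the sets misses $\eta(xy,y)$, then it lies in $A^x_{xy}$ and its trace is $\{x\}$. Otherwise both miss the other interfaces at $y$, so both lie in $A^{xy}_{xy}$ and have trace $\{x,y\}$. Either case contradicts the hypothesis, as a peripheral vertex forms a potato on its own.
\end{proof}

By (a), a rung path $\widehat P$ is anticomplete to every connected set whose trace is nonempty and disjoint from $P$. We use this throughout.

Fix $G$ and $\wei$. A set is \emph{heavy} if it has more than half of the weight of $G$, so any two heavy sets intersect. From now on $E$ and $F$ denote subsets of $V(G)$. Let $\bg(E)$ be the heavy component of $G[E]$, if there is one. The \emph{order} $\ord(E)$ is the least size of a set $X\subseteq V(G)$ such that $E-N[X]$ has no heavy component. A set $D$ is \emph{$r$-rich in $E$} if $\ord(E)>r$ and $D$ touches $\bg(E-N[X])$ for all $X\subseteq V(G)$ with $|X|\leq r$.

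We say that $E'$ is obtained from $E$ \emph{at cost $k$} if $E'\supseteq\bg(E-N[X])$ for some $X$ with $|X|\leq k$. Costs add up, passing to a superset costs nothing, and order and richness drop by at most the cost. If $R$ is the shortest $r$-rich prefix of a path, then deleting $N[R]$ costs $r+1$: take the last vertex of $R$ together with a set witnessing that the rest is not $r$-rich.

\emph{Bounded} means at most a constant independent of $G,t_1,t_2,t_3$, and $C$. A set is \emph{robust} if its order is at least a sufficiently large constant. This constant may depend on the lemma and its bounded parameters. The constant $C$ is chosen last. In the proof of Theorem~\ref{thm:main}, every set that has to be robust will have order at least $C$ minus a bounded amount.

\begin{definition}
An extended strip decomposition of $G[F]$ is \emph{good} if no atom is heavy and every potato is contained in $N[X]$ for some $X\subseteq V(G)$ with $|X|\leq2$. If one exists, $F$ is \emph{decomposable}.
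\end{definition}

Subsets of decomposable sets are decomposable, by restriction.

\begin{lemma}\label{lem:three}
Let $F^+$ be obtained from $G[F]$ by adding at most three new vertices, the neighborhood of each being contained in $N[X]$ for some $X\subseteq V(G)$ with $|X|\leq2$. Let $D_1,D_2,D_3$ be pairwise anticomplete connected sets in $F^+$ such that each $D_i\cap F$ is $6$-rich in $F$, and let $z_i\in D_i$. If no induced tree of $F^+$ contains $z_1,z_2,z_3$, then the decomposition given by Theorem~\ref{thm:tree} restricts to a good decomposition of $F$.
\end{lemma}
\begin{proof}
Potatoes at host vertices of degree at most one have at most one element. Consider another potato. If two of its interfaces meet $F$, then one vertex from each of them dominates it. Otherwise its part in $F$ lies in the neighborhood of a new vertex.

Suppose an atom inside $\eta(o)$ is heavy, and let $Y$ be the set of corners of $o$. Deleting $\Pi(Y)$ costs $6$. The set $\bg(F-\Pi(Y))$ meets the atom and so lies in it. Hence all three $D_i$ touch $\eta(o)$, contradicting Lemma~\ref{lem:trace}(a) and (c).
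\end{proof}

Now fix a good decomposition $(H,\eta)$ of a set $F$. For $E\subseteq F$ and $Y\subseteq V(H)$ put
\[E\ominus Y=E-\Pi(Y),\qquad \beta_E(Y)=\tau(\bg(E\ominus Y)).\]
Passing to $E\ominus Y$ costs $2|Y|$, and $H_{E\ominus Y}$ has the same edges as $H_E-Y$. If $\ord(E)>4$, then $\bg(E)$ has trace of size at least three, as otherwise deleting its potatoes would leave a heavy set inside an atom. Let $\ord(E)>2|Y|+4$. By Lemma~\ref{lem:trace}(c), every rung in $E\ominus Y$ whose trace meets $\beta_E(Y)$ lies in $\bg(E\ominus Y)$. With Lemma~\ref{lem:trace}(b), this shows that $\beta_E(Y)$ is a component of $H_E-Y$. It shrinks as $Y$ grows, and it grows with $E$.

\begin{lemma}\label{lem:rich}
Let $E$ be robust and $Y$ bounded. If an induced path $D\subseteq E$ is $(6|Y|+6)$-rich in $E$, then $\tau(D)$ meets $\beta_E(Y)$. In particular, an $18$-rich induced path has trace of size at least three.
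\end{lemma}
\begin{proof}
If $\tau(D)=\emptyset$, then $D$ lies in an atom, and deleting the potatoes at its corners shows that $D$ is not $6$-rich. Suppose $\tau(D)$ is nonempty and misses $\beta_E(Y)$. Let $Y'$ consist of $Y$ and all $y$ such that $D$ meets $\eta(xy,x)$ for some $x\in Y$. Then $|Y'|\leq3|Y|$, so $D$ touches $B=\bg(E\ominus Y')$. By Lemma~\ref{lem:trace}(b), $D\cup B$ contains a rung of an edge $xy$ with $x\in\tau(D)$ and $y\in\tau(B)\subseteq\beta_E(Y)$. Then $x\in Y$, and the end of the rung in $\Pi(x)$ belongs to $D$. So $y\in Y'$, a contradiction. For the last assertion take $Y=\tau(D)$.
\end{proof}

\subsection{Growing and rerouting paths}

The map $\beta_E$ is a \emph{haven}~\cite{ST} in $H_E$. That is, it assigns to each small set $Y$ a component $\beta(Y)$ of the graph minus $Y$, with $\beta(Y')\subseteq\beta(Y)$ for $Y\subseteq Y'$. A haven induces one in every supergraph. We say that $Y$ \emph{cuts off} $S$ if $S\cap\beta(Y)=\emptyset$. In that case $\beta(Y)\subseteq\beta(S)$, as both contain $\beta(Y\cup S)$. A set is \emph{linked} if no smaller set cuts it off, and \emph{linked in $E$} refers to $\beta_E$. Subsets of linked sets are linked.

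\begin{lemma}\label{lem:haven}
Let $\beta$ be a haven in a graph $J$, defined for all sets up to a sufficiently large size, and let $S$ be bounded.
\begin{enumerate}[(a)]
\item The set $S$ is linked if and only if for every bounded $Z$ there are $|S|$ disjoint paths from $S$ to $\beta(Z)$.
\item Some linked set $Y$ with $|Y|\leq|S|$ cuts off $S$ and is such that $Y+q$ is linked for all $q\in\beta(Y)$. We call $Y$ a \emph{closure} of $S$.
\item If $S$ is linked and $Y$ is a closure of $S$, then $S+q$ is linked for all $q\in\beta(Y)$.
\item If $S$ is linked, then every $p\in S$ has a neighbor $q\notin S$ such that $S-p+q$ is linked in $J-p$, for the haven $Z\mapsto\beta(Z+p)$.
\item Let $S$ be linked, and let $\beta$ be induced by a haven $\beta_*$ of a spanning subgraph $J_*$. Then there are a set $Y$ of size $|S|$ that is linked in $J_*$, and $|S|$ disjoint $S$--$Y$ paths in $J$ that miss $\beta_*(Y)$.
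\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $S$ is linked and $|Z'|<|S|$, then $\beta(Z')$ meets both $S$ and $\beta(Z)$. So Menger's theorem gives the paths. Conversely, if $|Z|<|S|$, then one of the paths misses $Z$ and hence lies in $\beta(Z)$.

For a linked set $Y$, the disjoint paths from $Y$ to $\beta(Y\cup Z)$ lie in $\beta(Y)$ except for their first vertices. We call them \emph{escape paths}. They can be appended to any disjoint paths that end in $Y$ and miss $\beta(Y)$.

(b) Choose $Y$ cutting off $S$ with $|Y|$ minimum, and then with $\beta(Y)$ minimal. If $Z$ cuts off $Y+q$, then $\beta(Z)\subsetneq\beta(Y)$. So $Z$ cuts off $S$, and $|Z|>|Y|$.

(c) Here $|Y|=|S|$, and (a) gives $|S|$ disjoint $S$--$Y$ paths missing $\beta(Y)$. Append to these paths and to $q$ the escape paths of $Y+q$, and use (a).

(d) Take a closure $Y$ and the $S$--$Y$ paths as in (c). If $p\notin Y$, let $q$ be its successor on its path, and append escape paths. If $p\in Y$, let $q\in\beta(Y)$ be its successor on an escape path, and use (c).

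(e) Let $J'$ be minimal such that $J_*\subseteq J'\subseteq J$ and $S$ is linked for the induced haven $\beta'$. Let $Y$ be a closure of $S$ in $J'$. By (c), for $q\in\beta'(Y)$ the set $S$ is linked in $J'-q$, and so in $J'-e$ for every edge $e\notin E(J_*)$ at $q$. By minimality, all edges of $J'$ incident with $\beta'(Y)$ belong to $J_*$. Hence $\beta_*(Z)=\beta'(Z)$ for every $Z$ that cuts off $Y$ in $J_*$, including $Z=Y$. So $Y$ is linked in $J_*$, and the paths exist by (a).
\end{proof}

Let $S$ be linked in $E$. An \emph{extension} of $p\in S$ is a nontrivial path $P$ in $H_E$ from $p$ to some $q$, disjoint from $S-p$, such that $S-p+q$ is linked in $E\ominus(P-q)$. Then $q\in\beta_E(S)$, and hence $P-p\subseteq\beta_E(S)$.

\begin{lemma}\label{lem:grow}
Let $S$ be bounded and linked in $E$, and let $p\in S$.
\begin{enumerate}[(a)]
\item If $\ord(E)-\ell/2$ is sufficiently large, then $p$ has an extension $P$ with $|\widehat P|\geq\ell$ such that passing from $E$ to $E\ominus P$ costs $\ell/2+6$.
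\item If $E'\subseteq E$ is robust and $r$ is bounded, then $p$ has an extension $P$ such that $\widehat P$ is $r$-rich in $E'$ and passing from $E'$ to $E'\ominus P$ costs $r+4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Grow $P$ edge by edge using Lemma~\ref{lem:haven}(d), choosing the rungs in $E$, and stop when the goal is reached. The last step adds one potato. So it suffices to bound the cost of deleting $\Pi(P)$ before the goal is reached; this also shows that the next step is possible.

(a) Let $X$ consist of every second vertex of $\widehat P$ and of four vertices dominating the potatoes at the ends of $P$. At each $x\in P$, the set $B=\bg(E-N[X])$ meets at most one interface, and that interface belongs to an edge of $P$. So the component of $x$ in $H_B$ has at most two vertices. Since $\tau(B)$ is connected in $H_B$ and has at least three vertices, $B$ misses $\Pi(P)$.

(b) The path $\widehat P$ is anticomplete to $\bg(E'-N[X])$ for some $X$ with $|X|\leq r$. By Lemma~\ref{lem:trace}(c), this set misses $\Pi(P)$.
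\end{proof}

We can extend several vertices of $S$ one after another, obtaining disjoint paths. Note also that dropping one rung from a rung path lowers its richness by at most four.

\begin{definition}
Let $Y$ be linked in $E$. A set $W\subseteq\beta_E(Y)$, of any size, is \emph{safe} for $(E,Y)$ if $E\ominus W$ is robust and $Y$ is linked in $E\ominus W$. A subset of $V(G)$ \emph{avoids} $W$ for $(E,Y)$ if it is anticomplete to every connected $L\subseteq\bg(E\ominus Y)$ with $\emptyset\neq\tau(L)\subseteq W$.
\end{definition}

\begin{lemma}\label{lem:merge}
Let $E$ be robust. For $i=1,2$, let $S_i$ be bounded and linked in $E_i$, where $E\subseteq E_i\subseteq F$. There is a set $Y$, linked in $E$ and of size at most $|S_1|+|S_2|$, such that every $W$ safe for $(E,Y)$ is safe for both $(E_i,S_i)$. Moreover, a set that avoids $W$ for some $(E_i,S_i)$ avoids it for $(E,Y)$.
\end{lemma}
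\begin{proof}
Lemma~\ref{lem:haven}(e) gives sets $Y_i$ linked in $E$. Let $Y$ be a closure of $Y_1\cup Y_2$ in $E$. Continuing the $S_i$--$Y_i$ paths along escape paths until they hit $Y$, we get $|S_i|$ disjoint $S_i$--$Y$ paths in $H_{E_i}$ that miss $\beta_E(Y)$. Appending escape paths of $Y$ in $E\ominus W$ shows that $S_i$ is linked in $E_i\ominus W$. Finally, $S_i$ misses $\beta_E(Y)$, so $\bg(E\ominus Y)\subseteq\bg(E_i\ominus S_i)$.
\end{proof}

\begin{lemma}\label{lem:reroute}
Let $E$ be robust, and let $\cD$ be a family of at most nine pairwise anticomplete induced paths in $E$, each with a direction and with nonempty trace. There is a set $S$, linked in $E$ and of size at most an absolute constant, such that the following holds for every $W$ safe for $(E,S)$.
\begin{enumerate}[(a)]
\item Some family of pairwise anticomplete induced paths in $E$ avoids $W$ and has the same set of first vertices and the same set of last vertices as $\cD$.
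\item Suppose that the paths of $\cD$ are $2|S|$-rich in $E$, that $E'\subseteq E\ominus W$ is robust, and that $r$ is bounded. Then some family of pairwise anticomplete induced paths in $E$, each $r$-rich in $E'$, avoids $W$ and has the same set of first vertices as $\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
At each end of each path take the shortest end-segment whose trace has size at least three, or the whole path if there is none. Such a segment meets a bounded number of potatoes, and hence of strips. Let $S$ be a closure of the set of corners of all these strips. Call an edge of $H_E$, and its strip, \emph{outer} if it has an end in $\beta_E(S)$. A \emph{stub} is a maximal end-segment of a path of $\cD$ that meets no outer strip. Each path is either a stub itself, or has two \emph{proper} stubs, both with traces of size at least three. Distinct stubs are anticomplete.

Let $D$ be a stub. Its trace has a vertex outside $\beta_E(S)$ and is connected by non-outer edges, so it misses $\beta_E(S)$. Moreover, $D$ is anticomplete to $\bg(E\ominus S)$. Otherwise their union would contain a rung joining the two traces, and $D$ would meet an outer strip.

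Suppose $D$ is proper, and let $u$ be the next vertex of its path. By Lemma~\ref{lem:trace}(a), $u$ lies in an outer strip $\eta(sq)$ with $s\in\tau(D)$ and $q\in\beta_E(S)$. Thus $s\in S$; we call $s$ the \emph{dock} of $D$. As $D$ misses $\eta(sq)\cup\Pi(q)\cup\eta(q)$, we have $u\in\eta(sq,s)$. No other stub has $s$ in its trace. Indeed, it would be adjacent to $u$, so it would be the other stub of the same path, contrary to Lemma~\ref{lem:trace}(c).

Consider a nontrivial host path of outer edges that meets $S$ only in docks at its ends. By the above, its rung path is adjacent to the stubs with these docks and anticomplete to all other stubs. If the host path misses $W$, then the union of the rung path and these stubs avoids $W$.

(a) Let $S^+$ and $S^-$ be the sets of docks of the initial and of the final proper stubs. Consider the graph formed by the edges of $H_{E\ominus W}$ with an end in $\beta_{E\ominus W}(S)$, and delete $S-(S^+\cup S^-)$ from it. A set $Z$ with $|Z|<|S^+|$ misses an escape path from $S^+$ and one from $S^-$, and these are joined through $\beta_{E\ominus W}(S\cup Z)$. So this graph has $|S^+|$ disjoint $S^+$--$S^-$ paths. Join the proper stubs by the corresponding rung paths, and take an induced path between the two prescribed ends in each union. Keep the paths that are stubs themselves.

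(b) Each path touches $\bg(E\ominus S)$, so its initial stub is proper. Extend the docks of these stubs in $E\ominus W$ by Lemma~\ref{lem:grow}(b), with richness $r+4$. In each union of a stub and its rung path, take an induced path from the first vertex to the far end. It contains all rungs except possibly the first.
\end{proof}

\subsection{Returning one vertex}

We need a way to recognize a potato in two different decompositions. A \emph{net} consists of a triangle $u_1u_2u_3$ and pairwise anticomplete induced paths $U_1,U_2,U_3$ disjoint from it, the \emph{arms}. The only edge between the triangle and $U_i$ joins $u_i$ to the first vertex of $U_i$. A vertex is \emph{crossing} if it touches two arms. These notions do not refer to a decomposition.

\begin{lemma}\label{lem:net}
Consider a decomposition in which the arms of a net have traces of size at least three. There are distinct host vertices $x,y_1,y_2,y_3$ with $u_i\in\eta(xy_i,x)$ and $y_i\in\tau(U_i)$, and the following holds.
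\begin{enumerate}[(a)]
\item Every vertex of $\Pi(x)$ has two neighbors in the triangle and is not crossing. Every other vertex with these two properties lies in $\eta(x)$ or in some $\eta(xy_jy_k)$.
\item For $\{i,j,k\}=\{1,2,3\}$, the set $\eta(xy_jy_k)$ is anticomplete to $U_i+u_i$, and its neighbors outside $\Pi(x)$ are crossing.
\item A connected set that meets $\Pi(x)$ and is anticomplete to $U_i+u_i$ lies in $A^x_{xy_i}$ and has no crossing neighbor.
\end{enumerate}
We call $x$ the \emph{center} of the net.
\end{lemma}
\begin{proof}
Let $\tau_i=\tau(U_i+u_i)$. By Lemma~\ref{lem:trace}(c), $\tau(U_i)\cap\tau_j=\emptyset$ for $i\neq j$. The vertex $u_1$ touches $U_1$, $U_2+u_2$, and $U_3+u_3$. By Lemma~\ref{lem:trace}(a), it lies in a strip $\eta(x_1y_1)$ with $y_1\in\tau(U_1)$ and $x_1\in\tau_2\cap\tau_3$. Then $x_1$ is in the trace of no arm, so $u_2,u_3\in\Pi(x_1)$. The symmetric statements give $x_1=x_2=x_3$, which proves the first assertion.

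A vertex of $\eta(xy,x)$ is adjacent to $u_i$ unless $y=y_i$. A vertex of $\eta(xy)$ can touch $U_i$ only if $y\in\tau(U_i)$, and $\eta(x)$ touches no arm. A common neighbor of $u_j$ and $u_k$ outside $\Pi(x)$ lies in $\eta(x)$, in $\eta(xy_jy_k)$, or in $\Pi(y_j)\cap\Pi(y_k)$. Vertices of the last set are crossing, because each arm $U_i$ contains a rung of an edge at $y_i$ with both ends in $\tau(U_i)$. This gives (a). It also gives (b), since $\tau_i$ contains only one corner of $xy_jy_k$.

A set as in (c) misses $\Pi(x)-\eta(xy_i)$ and $\eta(xy_i,y_i)$, so it cannot leave $A^x_{xy_i}$. Its neighbors lie in $\eta(x)$ or in strips at $x$, so they are not crossing.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $F$ have a fixed good decomposition, let $F+v$ be non-decomposable, and let $E_0\subseteq F-N[v]$ be robust. There are sets $Y_0,Y$ of size at most an absolute constant, with $Y$ linked in $E=\bg(E_0\ominus Y_0)$, such that the following holds. For every $W$ safe for $(E,Y)$ and every robust $E'\subseteq E\ominus W$, some $K\subseteq F+v$ avoids $W$ and is such that $K\cup E'$ is not decomposable.
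\end{lemma}
\begin{proof}
We first construct a net in $E_0$; write $\beta=\beta_{E_0}$. Let $\{y\}$ be a closure of a vertex of $\beta(\emptyset)$, and let $q\in\beta(\{y\})$ be a neighbor of $y$. The pair $\{y,q\}$ is linked. Let $\{x,x'\}$ be a closure of it. The edge $yq$ and two disjoint paths to $\{x,x'\}$ give an $x$--$x'$ path $P$ missing $\beta(\{x,x'\})$. Let $q'\in\beta(\{x,x'\})$ be a neighbor of $x$. Deleting the potatoes of the interior of $P$ costs four, and the escape paths of $\{x,x',q'\}$ show that this set stays linked. Extend its three vertices by Lemma~\ref{lem:grow}(b). Together with $P$ and $xq'$ this gives a subdivided claw in $H_{E_0}$ centered at $x$. Its rungs form a net with arms as rich as we wish, and deleting its potatoes has bounded cost.

Repeating this, we get five nets in $E_0$ with disjoint traces and with arms whose richness is a sufficiently large absolute constant. The \emph{hull} of such a net is the component containing it in the union of the net and the three particles $A^{xy_i}_{xy_i}$. A hull has the same trace as its net and meets only strips with both corners in this trace. So the hulls are pairwise anticomplete, by Lemma~\ref{lem:trace}(b).

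\medskip\noindent\emph{Case 1: $v$ touches three hulls.}
In each of them take an induced path from a neighbor of $v$ to the far end of an arm. As $v$ is anticomplete to the nets, this path contains all but at most two rungs of the arm, so it is rich. Put $Y_0=\emptyset$. Apply Lemma~\ref{lem:reroute} to the three paths, in their union with $E$, and obtain $Y$ from Lemma~\ref{lem:merge}. Given $W$ and $E'$, let $K$ consist of $v$ and the three paths of Lemma~\ref{lem:reroute}(b) for $r=18$. In a good decomposition of $K\cup E'$ these paths would have disjoint nonempty traces, by Lemmas~\ref{lem:rich} and~\ref{lem:trace}(c). As $v$ touches all three, this contradicts Lemma~\ref{lem:trace}(a).

\medskip\noindent\emph{Case 2: $v$ is anticomplete to three hulls.}
Keep these three nets, with centers $x_1,x_2,x_3$. Form $F^+$ by adding to $F+v$ three new vertices $z_i$, the \emph{terminals}, with neighborhoods $\Pi(x_i)$. Apply Lemma~\ref{lem:three}, where $D_i$ is the $i$-th net together with $z_i$. Since $F+v$ is not decomposable, $F^+$ has an induced tree containing the terminals. A minimal such tree $T_0$ is a subdivided claw or a path. Let $c$ be its branch vertex or its middle terminal, respectively, and direct $T_0$ away from $c$.

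Let $K_0$ consist of the terminals, $c$, and $v$ if it lies on $T_0$. The components of $T_0-K_0$ are at most four directed paths. Only one between $c$ and $v$ can have empty trace. If it does, then it lies in an atom, and we add it to $K_0$. Let $\cD$ be the family of the remaining paths. Let $Y_0$ consist of the corners of all $o$ such that $\eta(o)$ meets $K_0$ or the triangle of one of the nets. By Lemma~\ref{lem:trace}(a), $E$ is anticomplete to $K_0$ and to the triangles. Apply Lemma~\ref{lem:reroute} to $\cD$ in $E\cup\bigcup\cD$, and separately to the nine arms in their union with $E$. Let $Y$ be given by Lemma~\ref{lem:merge}.

Given $W$ and $E'$, replace $\cD$ using Lemma~\ref{lem:reroute}(a). With $K_0$, the new paths induce a directed graph in which $c$ has indegree zero and all other vertices have indegree one. The terminals other than $c$ are its sinks, and all remaining vertices except $c$ have outdegree one. So the component $T$ of $c$ is an induced tree of $F^+$ that contains the terminals and has no other leaves. Replace the arms using Lemma~\ref{lem:reroute}(b) for $r=18$. This gives three pairwise anticomplete nets with the old triangles; from now on, arms and crossing vertices refer to these nets. Let $K$ be the union of the nets and $T-\{z_1,z_2,z_3\}$. It avoids $W$.

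Suppose $K\cup E'$ has a good decomposition $(H',\eta')$. Lemma~\ref{lem:net} applies to the nets in both decompositions. Fix one net and its terminal $z$, and let $\Pi$ and $\Pi'$ be the potatoes at its old and new centers. We show that $T\cap\Pi=T\cap\Pi'$.

Suppose $w\in(T\cap\Pi')-\Pi$. It has neighbors in the triangle, so $w\neq v$. By Lemma~\ref{lem:net}(a), $w\in\eta(o)$, where $o$ is $x$ or some $xy_jy_k$. The component $D$ of $T\cap\eta(o)$ containing $w$ lies in the hull, so it is anticomplete to $v$. It is also anticomplete to the terminals. Containing no leaf, $D$ has two neighbors in $T$. They are not both in $\Pi$, as $z$ would close a cycle. So $o$ is a triangle. By Lemma~\ref{lem:net}(b), $D$ has a crossing neighbor and is anticomplete to some $U_i+u_i$. This contradicts Lemma~\ref{lem:net}(c) for $(H',\eta')$.

Suppose $w\in(T\cap\Pi)-\Pi'$. Then $w\in\eta'(o)$, where $o$ is the new center or a triangle as in Lemma~\ref{lem:net}(a). The nets have disjoint traces in $H'$, so $\eta'(o)$ is anticomplete to the other two nets. In particular, it contains no neighbor of another terminal. Follow $T$ from $w$ away from $z$, towards another terminal. Let $D$ be the maximal initial segment inside $\eta'(o)$, and let $w'$ be the next vertex, which is not a terminal. Since $T$ is induced, $w'\notin\Pi$, and so $w'\notin\Pi'$ by the previous paragraph. Hence $o$ is a triangle, $w'$ is crossing, and $D$ is anticomplete to some $U_i+u_i$. By Lemma~\ref{lem:net}(c) for $(H,\eta)$, every initial segment of $D$ not containing $v$ lies in the hull, so it is not followed by $v$. Thus $D+w'\subseteq F$, and the same statement says that $w'$ is not crossing, a contradiction.

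Attach a pendant vertex $z_i^*$ to each $z_i$. Restrict $(H',\eta')$ to $T$, and add a pendant host edge at each of the three distinct new centers, with strip $\{z_i,z_i^*\}$. By what we proved, this is an extended strip decomposition of the subdivided claw $T\cup\{z_1^*,z_2^*,z_3^*\}$ in which the leaves are peripheral. Its three legs have disjoint traces and all touch the branch vertex. This contradicts Lemma~\ref{lem:trace}(a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first prove that one of the outcomes exists. Let $t_1\leq t_2\leq t_3$, and assume that $G$ is $S_{t_1,t_2,t_3}$-free and $\ord(V(G))>t_1+t_2+t_3+C$. We will show that $V(G)$ is decomposable.

Let $s$ be an absolute upper bound on $|Y_0|+|Y|+|S|$ for the sets of Lemmas~\ref{lem:insert} and~\ref{lem:reroute}. Put $m=2s+1$ and $M=3m+2$. Choose $r_0$ sufficiently large in terms of $M$, then $r_1$ sufficiently large in terms of $r_0$, and put $r_2=r_0+r_1+1$. Finally choose $C$.

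A \emph{tripod} consists of three pairwise anticomplete induced paths, the $i$-th being a \emph{tail} $Q_i$ on $t_i$ vertices followed by a path $R_i$, such that each $R_i$ is $r_2$-rich in
\[G^\circ=V(G)-N[Q_1\cup Q_2\cup Q_3].\]
Let $z_i$ be the first vertex of $R_i$, and for $0\leq j\leq3$ put
\[G_j=\bigl(V(G)-N[Q_1\cup\dots\cup Q_j]\bigr)\cup\{z_1,\dots,z_j\}.\]

\begin{claim}\label{cl:tripod}
A tripod exists, and $G_3$ is decomposable for every tripod.
\end{claim}
\begin{proof}
An induced tree in $G_3$ containing $z_1,z_2,z_3$ would, together with the tails, contain an induced $S_{t_1,t_2,t_3}$. So Lemma~\ref{lem:three} gives the second assertion.

For the first, take the path of Theorem~\ref{thm:gyarfas} and its shortest prefix $P$ such that $G-N[P]$ has no heavy component. As $|P|\geq\ord(V(G))$, we can write $P$ as a concatenation $Q_1\,L\,Q_2\,p\,Q_3\,z_3$, where $|Q_i|=t_i$ and $p,z_3$ are vertices. Let $z_1,z_2$ be the ends of $L$ next to $Q_1,Q_2$, and define $G^\circ$ and $G_3$ as above. The path $L$ is $14$-rich in $G^\circ$, because $\bg(G^\circ-N[X+p+z_3])$ must touch $P$.

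Let $D_1$ be the shortest $6$-rich prefix of $L$. Skip the next vertex, and let $D_2$ be the rest of $L$. Deleting the neighborhoods of $D_1$ and of the skipped vertex costs eight, so $D_2$ is $6$-rich. Let $D_3=\bg(V(G)-N[P-z_3])+z_3$. This set is connected by the choice of $P$, and it is $6$-rich because it is heavy. The $D_i$ are pairwise anticomplete, so Lemma~\ref{lem:three} gives a good decomposition of $G_3$ with host leaves $\zeta_i$ such that $\Pi(\zeta_i)=\{z_i\}$.

The traces of the $D_i$ are disjoint. A set $Y$ with $|Y|\leq2$ misses some $\tau(D_i)$, and then $D_i\subseteq\bg(G_3\ominus Y)$. Hence $\{\zeta_1,\zeta_2,\zeta_3\}$ is linked, and Lemma~\ref{lem:grow}(b) provides $R_1,R_2,R_3$.
\end{proof}

For a tripod, let $R$ be the shortest prefix of $R_3$ that is $r_1$-rich in $G^\circ$. \emph{Fix a tripod that minimizes $\lambda=|R|$.} The set $G^\bullet=G^\circ-N[R]$ is obtained from $G^\circ$ at cost $r_1+1$, so $R_1,R_2$ are $r_0$-rich in it. Replace them by their shortest prefixes with this property. Then there is a set $X_0$ with $|X_0|\leq2r_0+2$ such that $\bg(G^\bullet-N[X_0])$ is anticomplete to $R_1\cup R_2$.

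An \emph{exit} is an induced path in $G^\circ$, anticomplete to $R_1\cup R_2$, that consists of a vertex of $N(R)$, its \emph{base}, followed by a path in $G^\bullet$ that is $r_0$-rich in $G^\bullet$, its \emph{tooth}.

\begin{claim}\label{cl:exits}
If $X\supseteq X_0$ and $|X|\leq|X_0|+M+1$, then there are $M$ disjoint exits outside $N[X]$ such that every edge between two of them joins their bases.
\end{claim}
\begin{proof}
We work in a good decomposition of $G_3$. Let $E=G^\bullet-N[X]$ and $E_1=(G^\circ-N[X])\cup R$. By Lemma~\ref{lem:trace}(a) and (c), $H_E$ has the same edges as $H_{E_1}-\tau(R)$. Let $A$ be the set of neighbors of $\tau(R)$ in $H_{E_1}$. Choose a maximal $S\subseteq A$ that is linked in $E$ and has size at most $M$, and let $Y$ be a closure of $S$. If $|S|<M$, then $\beta_E(Y)$ misses $A$, by Lemma~\ref{lem:haven}(c). So $\beta_{E_1}(Y)=\beta_E(Y)$ misses $\tau(R)$. This contradicts Lemma~\ref{lem:rich}, as $R$ is $(r_1-|X|)$-rich in $E_1$.

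Thus $|S|=M$. Extend all vertices of $S$ in $E$ to get $r_0$-rich rung paths, and prepend to each a rung in $E_1$ of an edge coming from $\tau(R)$. The resulting paths are disjoint, and only their first vertices can be adjacent. Their traces lie in $\tau(R)\cup\tau(\bg(E))$, which is disjoint from $\tau(R_1)\cup\tau(R_2)$. So they are anticomplete to $R_1\cup R_2$. Each starts in $N[R]$, since $R$ contains a rung at every vertex of its trace, and each meets $N[R]$ only in its first rung. Its suffix starting at its last vertex in $N[R]$ is an exit.
\end{proof}

We now describe what happens when a vertex cannot be returned. Let $j\leq2$. Suppose that $F\supseteq R_1\cup\dots\cup R_j$ is decomposable and that $F+v\subseteq G_j$ is not. Let $E_0\subseteq F-N[v]$ be a robust set, anticomplete to $Q_1,\dots,Q_j$, in which $R_1,\dots,R_j$ are $(r_0/2)$-rich. Fix a good decomposition of $F$. Apply Lemma~\ref{lem:insert} to get $Y_0$ and $E$, apply Lemma~\ref{lem:reroute} to $R_1,\dots,R_j$ in their union with $E$, and merge the two linked sets by Lemma~\ref{lem:merge}. We obtain a set $Y$ linked in $E$ with $|Y_0|+|Y|\leq s$. We call $(E,Y)$ the pair \emph{derived from $E_0$}.

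\begin{claim}\label{cl:complete}
In this situation, let $W\subseteq\beta_E(Y)$ contain distinct vertices $q_l$, $j<l\leq3$, forming a set $I$ such that $Y\cup I$ is linked in $E\ominus(W-I)$. Let $\Lambda_l$, $j<l\leq3$, be pairwise anticomplete induced paths with $|\Lambda_l|\geq t_l$, and let $Q'_l$ consist of the last $t_l$ vertices of $\Lambda_l$. Assume that:
\begin{enumerate}[(i)]
\item the $\Lambda_l$ are anticomplete to $Q_1,\dots,Q_j$, to a robust set $E'\subseteq E\ominus W$, and to every subset of $E\cup R_1\cup\dots\cup R_j$ that avoids $W$;
\item every rung path in $E$ whose host path starts at $q_l$ and otherwise misses $W$ prolongs $\Lambda_l$ to an induced path and is anticomplete to the other $\Lambda_{l'}$.
\end{enumerate}
Then $Q_1,\dots,Q_j,Q'_{j+1},\dots,Q'_3$ are the tails of a tripod in which $Q'_l$ is followed by the rung path $R'_l$ of an extension of $q_l$. Deleting the potatoes of these extensions from $E'$ has bounded cost. Moreover, some subset of $F+v$ avoids $W$ and touches some $Q'_l$.
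\end{claim}
\begin{proof}
Extend the $q_l$ by Lemma~\ref{lem:grow}(b) so that the $R'_l$ are $r_2$-rich in $E'$. Let $W'$ be the union of $W$ and the extensions. It is safe, and $E''=E'\ominus W'$ is robust. Lemma~\ref{lem:reroute}(b) gives paths $R'_1,\dots,R'_j$ from $z_1,\dots,z_j$ that avoid $W'$ and are $r_2$-rich in $E''$. By (i) and (ii), we have a tripod.

Lemma~\ref{lem:insert} gives a set $K\subseteq F+v\subseteq G_j$ avoiding $W'$ such that $K\cup E''$ is not decomposable. By Claim~\ref{cl:tripod} for the new tripod, $K$ touches some $Q'_l$.
\end{proof}

\begin{claim}\label{cl:first}
The set $G_2$ is decomposable.
\end{claim}
\begin{proof}
Take $M$ exits from Claim~\ref{cl:exits} for $X=X_0$. Call them \emph{old}, and let $\Gamma$ be the set of their bases. Write $Q_3=a_1\dots a_{t_3}$, where $a_{t_3}$ is adjacent to $z_3$. For $0\leq i\leq t_3$ let
\[F_i=V(G)-N[Q_1\cup Q_2\cup R\cup\Gamma\cup\{a_{i+1},\dots,a_{t_3}\}].\]
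Start with the union of $F_0$, $R_1$, $R_2$, and the old teeth. It is a subset of $G_3$, so it is decomposable. Add one at a time the missing vertices of $F_1,F_2,\dots,F_{t_3}$, and then those of $G_2$. Suppose that at some point the current set $F$ is decomposable and $F+v$ is not. If $v\in F_i-F_{i-1}$, call $v$ \emph{early}. Otherwise call it \emph{late} and put $i=t_3$. In both cases $F\supseteq F_{i-1}$. Our aim is to grow $i$ new vertices for the third tail.

\medskip\noindent\emph{Step 1: exits anticomplete to $v$.}
If $v$ is early and anticomplete to $m$ old teeth, select the corresponding exits. Otherwise select $m$ \emph{new} exits from Claim~\ref{cl:exits} for $X=X_0\cup\Gamma\cup\{v\}$. Their teeth lie in $F_0$.

If $v$ is early and we selected new exits, we also delete from $F$ all neighbors of the new bases that are not on the new teeth. The set $F+v$ remains non-decomposable. Indeed, $v$ touched at least $M-m+1=2m+3$ old teeth, and each new base touches at most two of them, by Lemma~\ref{lem:trace} in $G_3$. So $v$ still touches three anticomplete paths in $F$ that are $18$-rich in $F$. By Lemmas~\ref{lem:rich} and~\ref{lem:trace}, this excludes a good decomposition.

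Let $\Gamma'$ be the set of selected bases, and $B$ the union of the selected teeth. If $v$ is early, then each vertex of $\Gamma'$ now has exactly one neighbor in $F+v$, the first vertex of its tooth. Put $i'=i-1$ if $i\geq2\lambda$, and $i'=0$ otherwise. Let
\[E_0=(F_{i'}-N[\Gamma'+v])\cup B\ \subseteq\ F-N[v].\]
This set is obtained from $G^\bullet$ at cost $M+m+1$. So it is robust, and $R_1$, $R_2$, and the selected teeth are $(r_0/2)$-rich in it. If $i\geq2\lambda$, then counting the deleted neighborhoods also gives
\begin{equation}\label{eq:order}
\ord(E_0)>C+(i-1)-\lambda-M-m-1\geq C+i/2-(M+m+2).
\end{equation}
Let $(E,Y)$ be derived from $E_0$.

\medskip\noindent\emph{Step 2: an exit independent of $Y$.}
The selected teeth have disjoint traces, so $s+1$ of these traces miss $Y_0\cup Y$. Being rich, the corresponding teeth lie in $\bg(E\ominus Y)$. By Lemma~\ref{lem:trace}(a), appending a vertex to a path with nonempty trace enlarges the trace by at most one. So each of these teeth has a prefix, its \emph{head}, whose trace has exactly two vertices. They are adjacent, and the head contains a rung of this edge. Let $Y'$ be a closure in $E$ of the union of $Y$ and the traces of the heads. By Lemmas~\ref{lem:rich} and~\ref{lem:trace}(b), the trace of each tooth contains a path of $H_E$ that starts with the edge of its head and ends in $\beta_E(Y')$. Call these disjoint paths $P_0,\dots,P_s$.

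We use a standard rerouting argument, cf.~\cite{Pym}. Take $|Y|$ disjoint paths in $H_E$ from $Y$ to $\beta_E(Y')$ with the fewest edges outside $P_0\cup\dots\cup P_s$. Suppose they meet $P_k$, and consider the path containing the last such vertex of $P_k$. It could continue along $P_k$ from there, so by minimality it ends in $P_k$. Thus at most $|Y|\leq s$ of the $P_k$ are met.

Fix a $P_k$ that is not met, and let $p,q$ be its first two vertices. Stop $P_k$ and the $|Y|$ paths just before they enter $\beta_E(Y')$, and append escape paths of $Y'$. This shows that $Y+q$ is linked in $E\ominus\{p\}$. Let $D$ be the corresponding head, $b$ its first vertex, and $h$ the base of its exit.

\medskip\noindent\emph{Step 3: the new tail.}
Let $P$ be any extension of $q$ in $E\ominus\{p\}$ such that $E\ominus W$ is robust, where $W=V(P)+p$. The set $L=D\cup\widehat P$ is connected, lies in $\bg(E\ominus Y)$, and has trace $W$. Let $\Lambda$ consist of $a_{i'+1}\dots a_{t_3}$, then $R$ up to the first neighbor of $h$, then $h$, and then an induced path in $L$ from $b$ to the last vertex of $\widehat P$. The last part contains all rungs of $\widehat P$ except possibly the first.

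The only edge between $\Lambda-L$ and $E\cup R_1\cup R_2$ is $hb$, and a set that avoids $W$ does not contain $b$. By Lemma~\ref{lem:rich}, $D$ is not $18$-rich, so a subset $E'$ of $\bg(E\ominus W)$ anticomplete to $L$ is obtained at bounded cost. Hence $\Lambda$ is an induced path that satisfies (i) and (ii) of Claim~\ref{cl:complete}, where $q_3$ is the last vertex of $P$.

Start with a one-edge extension $P$. We show that it can be prolonged so that $\widehat P$ gains at least $i$ vertices and $E\ominus W$ stays robust. If $i\geq2\lambda$, this follows from~\eqref{eq:order} and Lemma~\ref{lem:grow}(a). If $i<2\lambda$, then $\Lambda$ contains all of $Q_3$, so Claim~\ref{cl:complete} applies. It prolongs $\widehat P$, at bounded cost, by the path $R'_3$ of some tripod. The choice of our tripod gives $|R'_3|\geq\lambda$. Doing this twice suffices.

Now apply Claim~\ref{cl:complete} once more. Some $K\subseteq F+v$ avoids $W$ and touches the set $Q'_3$ of the last $t_3$ vertices of $\Lambda$. In particular, $K$ is anticomplete to $L$. If $v$ is late, then $Q'_3\subseteq L$. If $v$ is early, then $Q'_3-L\subseteq\{a_{i+1},\dots,a_{t_3},h\}\cup R$, and the only vertex of $F+v$ touching this set is $b\in L$. Both cases are contradictory.
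\end{proof}

\begin{claim}
The sets $G_1$ and $G_0=V(G)$ are decomposable.
\end{claim}
\begin{proof}
Let $j\in\{0,1\}$ and suppose that $G_{j+1}$ is decomposable and $G_j$ is not. Choose $F\supseteq G_{j+1}$ decomposable with $F+v\subseteq G_j$ non-decomposable. Let $E_0=V(G)-N[Q_1\cup\dots\cup Q_{j+1}\cup\{v\}]$. Since $t_{j+1}\leq t_3$,
\[\ord(E_0)\geq C+\sum_{l>j+1}t_l\geq C+\frac12\sum_{l>j}t_l.\]
Let $(E,Y)$ be derived from $E_0$. By Lemma~\ref{lem:haven}(c), we can add $3-j$ vertices to $Y$ so that it stays linked. By Lemma~\ref{lem:grow}(a), we can extend them to disjoint paths $P_l$, $j<l\leq3$, with $|\widehat P_l|\geq t_l$, such that $E\ominus W$ is robust for $W=\bigcup_l V(P_l)$. Claim~\ref{cl:complete} applies with $\Lambda_l=\widehat P_l$ and $E'=\bg(E\ominus W)$. But no set that avoids $W$ touches any $\widehat P_l$, a contradiction.
\end{proof}

Take a good decomposition of $G$. By Lemma~\ref{lem:trace}(a), each particle $A^{xy}_{xy}$ is disjoint from $\bg(V(G)\ominus\{x,y\})$, so it is not heavy. Every other particle is an atom or lies in such a particle. Lemma~\ref{lem:rigid} now gives the third outcome of the theorem.

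\paragraph*{The algorithm.}
We run the proof without its two initial assumptions. Excluding $S_{t_1,t_2,t_3}$ is used only in Claim~\ref{cl:tripod}, where Theorem~\ref{thm:tree} returns the claw if the argument fails. Every set that has to be robust is obtained from $V(G)$ by operations whose costs are witnessed by explicit sets, with union $X$, say. We try all additions to $X$ of the required bounded number of vertices. This either confirms robustness or gives the second outcome.

Richness, linkedness, and closures are computed by enumerating sets of bounded size. The minimal graph in Lemma~\ref{lem:haven}(e) is found greedily, and the systems of disjoint paths by minimum-cost flows. To return a vertex $v$, we proceed as if $F+v$ were not decomposable. This assumption is used only in the call to Lemma~\ref{lem:three} inside Lemma~\ref{lem:insert}. If that call gives a decomposition, then $v$ has been returned; this cannot happen if $F$ was reduced in Step~1. Finally, instead of minimizing $\lambda$, we start with any tripod and restart whenever Step~3 finds one with a smaller value. There are at most $|V(G)|$ restarts, and each run returns at most $|V(G)|$ vertices. So the running time is polynomial with an absolute exponent. \qed

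\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume $\delta<1$. Let $\varepsilon=\delta/4$, $\sigma=t_1+t_2+t_3$, $d=\lfloor(1-2\varepsilon)\sigma\rfloor$, and $k=\lfloor(1-\varepsilon)d\rfloor$. As $\sigma$ is large, $d^\varepsilon>8/\varepsilon^2$ and $k-16\geq(1-\delta)\sigma$. For a large integer $n$, choose $4k$ \emph{classes}, each of $\lceil(2/\varepsilon)^n\rceil$ independent uniformly random words in $\{1,\dots,d\}^n$. With probability tending to one as $n$ grows, the following hold.
\begin{enumerate}[(1)]
\item Any two of the words agree in at most $\varepsilon n$ positions. Indeed, each of the $\Oh(k^2(4/\varepsilon^2)^n)$ pairs fails with probability at most $2^nd^{-\varepsilon n}$.
\item Every class meets every nonempty box $A_1\times\dots\times A_n$ with $|A_i|\geq\varepsilon d$ for $i>3$. Indeed, there are at most $2^{dn}$ boxes, and a class misses a given one with probability at most $\exp(-2^nd^{-3})$.
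\end{enumerate}
Fix such a choice. The words are vertices of $G$ of weight zero. Two are adjacent if they are in the same class or agree in some position. For each class, add a vertex of weight one adjacent exactly to that class.

Consider an induced tree on $p$ words. In each position at least $p-d$ pairs of them agree, and all these pairs are edges of the tree. By (1), $p-d\leq\varepsilon p$, so $p\leq(1-\varepsilon)\sigma<\sigma-2$. The neighborhoods of the added vertices are cliques, so these vertices can only be leaves of an induced tree. As $S_{t_1,t_2,t_3}$ has $\sigma-2$ non-leaves, $G$ is $S_{t_1,t_2,t_3}$-free.

Let $|X|\leq k$. At least $3k$ classes are disjoint from $X$ together with their added vertices, and in each position $X$ leaves at least $\varepsilon d$ letters unused. Take any three words outside $N[X]$. By (2), each of these classes has a word outside $N[X]$ that agrees with them in positions $1$, $2$, and $3$, respectively, and so touches all three. In particular, $G-N[X]$ has a component of weight at least $3k$, and $\ord(V(G))>k$.

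Now let $|X|\leq k-16$, and suppose that $F=V(G)-N[X]$ has a rigid extended strip decomposition with no heavy particle. For each host leaf $x$ with edge $xy$, move $\eta(x)$ into $\eta(xy)$ and replace the interface at $x$ by the empty set. The result is good: each atom lies in an old particle, and each nonempty potato has two nonempty interfaces. Since $\ord(F)>16$, the component $\beta_F(Y)$ has at least three vertices whenever $|Y|\leq6$. So $H_F$ has three disjoint three-vertex paths. Each of their rung paths contains an edge, and hence a word. Some vertex of $F$ touches these three words, contradicting Lemma~\ref{lem:trace}(a). \qed

\end{document}
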